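# Positive dependence of principal component variances in the majorization order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most classical statistics for testing sphericity are Schur-convex functions of the normalized sample eigenvalues. We prove that, under the Gaussian null hypothesis, any two such functions are nonnegatively correlated, for every dimension and sample size. This follows from an inequality of FKG type for the majorization order: given their sum, the points of a one-dimensional log-gas with log-concave weight have associated partial sums. These partial sums also increase stochastically with the total. For independent variables, these properties are due to Cohen and Sackrowitz (1987) and Efron (1965). Our version allows repulsion and covers the Hermite ensembles and the log-concave Laguerre and Jacobi ensembles for all $\beta>0$. It implies that Šidák's correction is valid for any family of Schur-convex sphericity tests, and that white-noise scree plots are stochastically ordered in dimension and sample size.

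## 1. Introduction

### 1.1. Dependence among tests for principal components

Let $\mathbf W$ be a $p\times p$ Wishart matrix with $m$ degrees of freedom and covariance $\boldsymbol\Sigma$. Denote by $\pi_1\ge\dots\ge\pi_r$, $r=\min(m,p)$, its nonzero eigenvalues divided by its trace. These are the proportions of variance explained by the sample principal components.

The hypothesis of sphericity, $\boldsymbol\Sigma=\sigma^2\mathbf I_p$, is rejected when $\boldsymbol\pi$ is too spread out. Spread can be measured by

- Mauchly's (1940) statistic $-\sum_j\log\pi_j$,
- John's (1971) statistic $\sum_j\pi_j^2$,
- the ratio $\pi_1/\pi_r$,
- any cumulative proportion $\pi_1+\dots+\pi_q$.

All of these are Schur-convex in $\boldsymbol\pi$, and several are usually inspected on the same data. We answer the following two questions about the null distribution affirmatively.

(a) Are all Schur-convex functions of $\boldsymbol\pi$ nonnegatively correlated?

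(b) Does $\boldsymbol\pi$ decrease stochastically, in the majorization order, when $m$ or $p$ increases?

Two lines of earlier work come close. The first concerns eigenvalues in the *coordinatewise* order. Their null densities are multivariate totally positive, so the inequality of Fortuin, Kasteleyn and Ginibre (1971) makes increasing functions of the eigenvalues nonnegatively correlated. See Dykstra and Hewett (1978), Perlman and Olkin (1980) and Karlin and Rinott (1980).

This does not answer (a), since the statistics above are not increasing in the eigenvalues. Passing to partial sums turns majorization into the coordinatewise order. But the partial sums of an ordered vector form a concave sequence, and the maximum of two concave sequences need not be concave. The lattice condition of the FKG inequality therefore fails in general.

The second line concerns majorization for *independent* variables. Cohen and Sackrowitz (1987) studied i.i.d. variables with log-concave density, given their sum. They used the conditional association of the partial sums of the order statistics to prove that Schur-convex tests of homogeneity are unbiased. In the same setting, Efron (1965) had shown that the sample increases stochastically with its sum. Saumard and Wellner (2018) extend Efron's theorem to dependent pairs.

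Eigenvalues repel one another, and these results do not apply to them. To our knowledge, (a) and (b) have not been answered before.

### 1.2. Conditioning on the smallest eigenvalue

We follow the scheme that is natural in the independent case of Cohen and Sackrowitz: condition on an extreme point and argue by induction on the dimension. Two further ingredients are needed to handle repulsion.

First, given that the smallest point equals $t$, the others form an ensemble of the same type, with the weight multiplied by $(x-t)_+^\beta$. Raising $t$ multiplies the weight by an increasing log-concave function. The resulting likelihood ratio is increasing in the sums of the smallest points, so the induction hypothesis controls its effect.

Second, Efron's theorem is replaced by two weaker statements, one for the sums of the largest points and one for the sums of the smallest. They are proved in the same induction as association.

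### 1.3. Outline of the paper

Section 2 lists the assumptions and Section 3 states the general results. Section 4 answers (a) and (b), and Section 5 treats signed-rank statistics. Proofs are collected in the Appendix.

### 1.4. Notation

"Increasing" and "decreasing" are meant in the weak sense, and coordinatewise on $\mathbb R^d$. Let $D_p:=\{\mathbf x\in\mathbb R^p: x_1\ge\dots\ge x_p\}$, and let $D_p(s)$ be the part of $D_p$ where $\sum_i x_i=s$. For $\mathbf x\in D_p$, put
$$
T_j(\mathbf x):=x_1+\dots+x_j,\qquad B_j(\mathbf x):=x_{p-j+1}+\dots+x_p ,
$$
and write $\mathbf T:=(T_1,\dots,T_p)$ and $\mathbf B:=(B_1,\dots,B_p)$.

On $D_p(s)$, the majorization $\mathbf x\prec\mathbf y$ means $\mathbf T(\mathbf x)\le\mathbf T(\mathbf y)$, or equivalently $\mathbf B(\mathbf x)\ge\mathbf B(\mathbf y)$. A function that is increasing for $\prec$ is *Schur-convex*; see Marshall, Olkin and Arnold (2011).

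A bounded increasing function on a subset of $\mathbb R^d$ extends to a bounded increasing function on $\mathbb R^d$, by taking suprema over lower orthants. Bounded Schur-convex functions are thus exactly the functions $\varphi(\mathbf T)$ with $\varphi$ bounded and increasing. Monotone functions are Lebesgue measurable, and all laws below have densities in their free partial-sum coordinates. No measurability problem therefore arises.

A random vector is *associated* if any two bounded increasing functions of it have nonnegative covariance (Esary, Proschan and Walkup, 1967).

For random vectors or laws on $D_p(s)$, we write $\mathbf X\prec_{\rm st}\mathbf Y$ if $\mathrm E V(\mathbf X)\le\mathrm E V(\mathbf Y)$ for all bounded Schur-convex $V$. By Strassen (1965), this holds if and only if there is a coupling with $\mathbf X\prec\mathbf Y$ almost surely. Nonnegative vectors of different lengths are padded with zeros before comparison.

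## 2. Main assumptions

### 2.1. Ensembles with fixed sum

Let the *weight* $f$ be measurable, positive on an open interval $I$, and zero elsewhere. Let the *interaction* be $k:(0,\infty)\to(0,\infty)$. Define
$$
w_p^f(\mathbf x):=\prod_{i=1}^p f(x_i)\prod_{i<j}k(x_i-x_j)\qquad (x_1>\dots>x_p),
$$
and $w_p^f:=0$ otherwise. For $s/p\in I$, let
$$
Z_p^f(s):=\int w_p^f\Big(x_1,\dots,x_{p-1},\,s-\sum_{i<p}x_i\Big)\,dx_1\cdots dx_{p-1}>0 .
$$
When $Z_p^f(s)<\infty$, call $s$ *admissible*, and let $\mathrm P^f_{p,s}$ be the law on $D_p(s)$ with density $w_p^f/Z_p^f(s)$. For $p=1$, $Z_1^f=f$ and $\mathrm P^f_{1,s}$ is the point mass at $s$.

**Assumption (K).** The function $k$ is log-concave. For every $\delta>0$, the function $u\mapsto k(u)/k(u+\delta)$ is log-concave on $(0,\infty)$.

For smooth $k$, this says that $(\log k)''$ is nonpositive and increasing.

**Assumption (F).** The weight $f$ is log-concave.

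Association only requires the following condition, which is weaker than (F) when (K) holds.

**Assumption (F′).** For every $t\in I$, the function
$$
f_t(x):=f(x)\,k(x-t)\,1_{\{x>t\}}
$$
is log-concave.

### 2.2. Examples

Assumption (K) holds for $k(u)=u^\beta$ and $k(u)=(\sinh u)^\beta$, with $\beta\ge0$. The value $\beta=0$ gives the order statistics of an i.i.d. sample.

Take $k(u)=u^\beta$. Assumption (F) holds for the Hermite weight $e^{-x^2/2}$, for the Laguerre weight $x^ae^{-x}$ with $a\ge0$, and for the Jacobi weight $x^a(1-x)^b$ with $a,b\ge0$.

In the last two cases, (F′) still holds when $-\beta\le a<0$. Indeed, for $x>t>0$,
$$
\frac{d^2}{dx^2}\log\{x^a(x-t)^\beta\}=-\frac a{x^2}-\frac\beta{(x-t)^2}\le0 .
\tag{2.1}
$$
This covers real Wishart matrices with $m=p$, for which $a=-1/2$ and $\beta=1$.

## 3. Association and monotonicity in the majorization order

### 3.1. The main result

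**Proposition 3.1.** *Let Assumption (K) hold, and let $p\ge1$.*

*(i) Under Assumption (F′), for every admissible $s$, the vector $\mathbf T$ is associated under $\mathrm P^f_{p,s}$. Equivalently, for all bounded Schur-convex $V_1,V_2$,*
$$
\int V_1V_2\,d\mathrm P^f_{p,s}\ \ge\ \int V_1\,d\mathrm P^f_{p,s}\int V_2\,d\mathrm P^f_{p,s}.
$$

*(ii) Under Assumption (F), for every bounded increasing $\chi:\mathbb R^p\to\mathbb R$, both*
$$
s\mapsto\int\chi(\mathbf T)\,d\mathrm P^f_{p,s}\qquad\text{and}\qquad s\mapsto\int\chi(\mathbf B)\,d\mathrm P^f_{p,s}
$$
*are increasing on the set of admissible values of $s$.*

Part (i) turns monotone likelihood ratios into stochastic comparisons.

**Proposition 3.2.** *Let Assumptions (K) and (F′) hold, let $s$ be admissible, and write $\mathrm P:=\mathrm P^f_{p,s}$. Let $\mathrm Q$ be a law with density $L$ with respect to $\mathrm P$.*

*(i) If $L$ is Schur-convex, then $\mathrm P\prec_{\rm st}\mathrm Q$.*

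*(ii) If $L$ is Schur-concave, then $\mathrm Q\prec_{\rm st}\mathrm P$. In particular, this holds if $L(\mathbf x)$ is proportional to $\prod_i\rho(x_i)$ with $\rho$ log-concave.*

### 3.2. The role of the assumptions

Neither the condition on $f$ nor the second condition on $k$ can simply be omitted from Proposition 3.1(i).

For the weight, take $p=3$, $s=6$ and $k\equiv1$. Let $f$ be the indicator of the $0.1$-neighborhood of $\{0,1,3,4\}$. Then $\mathbf x$ lies near $(4,1,1)$ or near $(3,3,0)$, each with positive probability. The increasing events $\{T_1>3.5\}$ and $\{T_2>5.5\}$ are complementary, hence negatively correlated. This persists if a small positive constant is added to $f$ on $(-1,5)$.

For the interaction, take $p=3$, $s=0$, $f=1_{(-2,2)}$ and $k(u)=\exp\{-M(u-1)_+\}$. Both $f$ and $k$ are log-concave. As $M\to\infty$, the gaps $u=x_1-x_2$ and $v=x_2-x_3$ become uniform on the triangle $u,v\ge0$, $u+v\le1$. Here $T_1=(2u+v)/3$ and $T_2=(u+2v)/3$. In the limit, $\{T_1>1/2\}$ and $\{T_2>1/2\}$ are disjoint and have positive probabilities. They are therefore negatively correlated for large $M$.

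## 4. Gaussian principal components

### 4.1. Simultaneous tests

Let $\mathbf G$ be an $m\times p$ matrix with i.i.d. standard real ($\beta=1$) or complex ($\beta=2$) Gaussian entries. Let $\boldsymbol\pi^{(p,m)}$ collect the $r=\min(m,p)$ ordered nonzero eigenvalues of $\mathbf G^*\mathbf G$, divided by their sum. By the classical Wishart eigenvalue density (Muirhead, 1982, Chapter 3; Życzkowski and Sommers, 2001), its law is $\mathrm P^f_{r,1}$ with
$$
k(u)=u^\beta,\qquad f(x)=x^a1_{\{x>0\}},\qquad a=\tfrac\beta2\,(|m-p|+1)-1 .
\tag{4.1}
$$

**Proposition 4.1.** *For all $m,p\ge1$ and $\beta\in\{1,2\}$, the cumulative proportions $\mathbf T(\boldsymbol\pi^{(p,m)})$ are associated. In particular, for any Schur-convex $V_1,\dots,V_N$ and any constants $c_1,\dots,c_N$,*
$$
\mathrm P\big[V_l(\boldsymbol\pi^{(p,m)})\le c_l\ \text{for all } l\big]\ \ge\ \prod_{l=1}^N\mathrm P\big[V_l(\boldsymbol\pi^{(p,m)})\le c_l\big].
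\tag{4.2}
$$

This answers (a). Suppose that sphericity is rejected as soon as one of $N$ Schur-convex tests, with levels $\alpha_1,\dots,\alpha_N$, rejects. The resulting test has size at most $1-\prod_l(1-\alpha_l)$. Šidák's (1967) correction is thus valid in finite samples, including when $m<p$.

The same argument applies to canonical correlations between independent Gaussian vectors of dimensions $p\le q$, with $m\ge p+q+1$ degrees of freedom. The squared correlations have $k(u)=u$ and weight
$$
x^{(q-p-1)/2}(1-x)^{(m-p-q-1)/2}
$$
(Muirhead, 1982, Chapter 11), which satisfies (F′) by (2.1). Given Pillai's trace, the statistics $-\sum_i\log(1-x_i)$ of Wilks, $\sum_i x_i/(1-x_i)$ of Lawley and Hotelling, and $x_1$ of Roy are therefore associated.

### 4.2. Stochastic ordering of scree plots

**Proposition 4.2.** *Let $\beta\in\{1,2\}$.*

*(i) For all $m,p\ge1$,*
$$
\boldsymbol\pi^{(p,m+1)}\prec_{\rm st}\boldsymbol\pi^{(p,m)}\qquad\text{and}\qquad\boldsymbol\pi^{(p+1,m)}\prec_{\rm st}\boldsymbol\pi^{(p,m)} .
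$$

*(ii) For $1\le p<m$, $\ \boldsymbol\pi^{(p+1,m)}\prec_{\rm st}\boldsymbol\pi^{(p,m+1)}$.*

Part (i) answers (b). Part (ii) adds that, for a fixed value of $m+p$, squarer data matrices have stochastically flatter spectra. These comparisons order the entire distribution of every Schur-convex statistic. For instance, the null quantiles of $\pi_1+\dots+\pi_q$ decrease in both $m$ and $p$, for every $q$.

For $\beta=2$, $\boldsymbol\pi^{(p,m)}$ is the Schmidt vector of a uniformly distributed pure state on $\mathbb C^p\otimes\mathbb C^m$. Nielsen (1999) proved that one pure state can be converted into another by local operations and classical communication exactly when its Schmidt vector is majorized by that of the other. Each comparison in Proposition 4.2 thus gives a coupling of two random states under which the conversion is almost surely possible.

The results of this section concern the spherical case. We do not know whether $\mathbf T(\boldsymbol\pi)$ is associated for arbitrary $\boldsymbol\Sigma$.

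## 5. Rank-based tests

Let $\mathbf X_1,\dots,\mathbf X_n$ be i.i.d. and spherically symmetric about the origin of $\mathbb R^p$, $p\ge2$. Assume that $\|\mathbf X_1\|$ has a continuous distribution; no moments are required. Put $\mathbf U_i:=\mathbf X_i/\|\mathbf X_i\|$, and let $R_i$ be the rank of $\|\mathbf X_i\|$.

Let the scores $a_n(1),\dots,a_n(n)$ satisfy $\max_i a_n(i)^2/\sum_i a_n(i)^2\to0$. Define
$$
\mathbf S_n:=\Big(\frac{p(p+2)}{2\sum_i a_n(i)^2}\Big)^{1/2}\sum_{i=1}^n a_n(R_i)\Big(\mathbf U_i\mathbf U_i'-\frac1p\mathbf I_p\Big).
$$
Up to the normalization of the scores, $\operatorname{tr}\mathbf S_n^2$ is the signed-rank sphericity statistic of Hallin and Paindaveine (2006). It is a Schur-convex function of the ordered eigenvalues $\boldsymbol\xi_n$ of $\mathbf S_n$. So are the largest eigenvalue, the range, and each partial sum.

**Proposition 5.1.** *As $n\to\infty$, $\boldsymbol\xi_n$ converges in law to $\boldsymbol\xi\sim\mathrm P^f_{p,0}$, where $f(x)=e^{-x^2/2}$ and $k(u)=u$. If $V_1,\dots,V_N$ are continuous and Schur-convex on $D_p(0)$, and $\mathrm P[V_l(\boldsymbol\xi)=c_l]=0$ for all $l$, then*
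$$
\lim_{n\to\infty}\mathrm P\big[V_l(\boldsymbol\xi_n)\le c_l\ \text{for all } l\big]\ \ge\ \prod_{l=1}^N\mathrm P[V_l(\boldsymbol\xi)\le c_l].
$$

## Appendix

### A.1. Preliminary lemmas

Throughout this subsection, $p\ge2$, Assumptions (K) and (F′) hold, and $I=(c,d)$ is bounded.

For $t\in I$, the weight $f_t$ satisfies (F) on $(t,d)$. A log-concave function is bounded on a bounded interval, so $Z^{f_t}_{p-1}$ is finite. The basic identity is
$$
w_p^f(\mathbf y,t)=f(t)\,w_{p-1}^{f_t}(\mathbf y).
$$
It gives two facts about $\mathrm P^f_{p,s}$.

First, the smallest point $x_p$ has density proportional to
$$
q(t,s):=f(t)\,Z^{f_t}_{p-1}(s-t).
\tag{A.1}
$$
This is positive exactly on the interval
$$
J_s:=\big(\max\{c,\ s-(p-1)d\},\ s/p\big).
$$

Second, given $x_p=t\in J_s$, the vector $\mathbf y:=(x_1,\dots,x_{p-1})$ has law $\mathrm P^{f_t}_{p-1,s-t}$. Its partial sums are related to those of $\mathbf x$ by
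$$
(T_1,\dots,T_{p-1})(\mathbf x)=\mathbf T(\mathbf y),\qquad
\mathbf B(\mathbf x)=\big(t,\ t+B_1(\mathbf y),\dots,t+B_{p-1}(\mathbf y)\big).
\tag{A.2}
$$

**Lemma A.1.** *For $t<t'$ in $I$, we have $w^{f_{t'}}_{p-1}=R\,w^{f_t}_{p-1}$, where $R\ge0$ is a bounded increasing function of $\mathbf B(\mathbf y)$ on $D_{p-1}\cap(t,d)^{p-1}$.*

*Proof.* The identity holds with $R(\mathbf y)=\prod_i\rho(y_i)$, where
$$
\rho(x):=\frac{k(x-t')}{k(x-t)}\quad(x>t'),\qquad \rho(x):=0\quad(x\le t').
$$
Since $k$ is log-concave, $\rho$ is increasing. It is therefore bounded by $\rho(d)$ on $(t,d)$. By the second part of (K), $g:=\log\rho$ is concave on $(t',\infty)$.

Suppose that $\mathbf B(\mathbf y)\le\mathbf B(\mathbf z)$. If $y_{p-1}\le t'$, then $R(\mathbf y)=0\le R(\mathbf z)$. Otherwise, all coordinates of both vectors exceed $t'$.

Let $\gamma_i$ be the right derivative of $g$ at $z_i$, and put $\gamma_0:=0$. Then $0\le\gamma_1\le\dots\le\gamma_{p-1}$. Concavity and summation by parts give
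$$
\sum_i\{g(z_i)-g(y_i)\}\ \ge\ \sum_i\gamma_i(z_i-y_i)
=\sum_{i=1}^{p-1}(\gamma_i-\gamma_{i-1})\{B_{p-i}(\mathbf z)-B_{p-i}(\mathbf y)\}\ \ge\ 0 .
$$
Hence $R(\mathbf y)\le R(\mathbf z)$. ∎

**Lemma A.2.** *Suppose that Proposition 3.1 holds in dimension $p-1$ for all weights with bounded support. Let $s/p\in I$, and let $\varphi:\mathbb R^{p-1}\to\mathbb R$ be bounded and increasing. Then*
$$
h_\varphi(t):=\int\varphi(\mathbf T)\,d\mathrm P^{f_t}_{p-1,s-t}
$$
*is decreasing on $J_s$.*

*Proof.* Let $t<t'$ belong to $J_s$. Since $(s-t')/(p-1)\in(t',d)\subset(t,d)$, the intermediate law $\mathrm P^\circ:=\mathrm P^{f_t}_{p-1,s-t'}$ is well defined.

Apply part (ii) of Proposition 3.1 to $\mathbf T$, with the weight $f_t$. As $s-t'<s-t$,
$$
\int\varphi(\mathbf T)\,d\mathrm P^\circ\le h_\varphi(t).
$$

On $D_{p-1}(s-t')$, an increasing function of $\mathbf B$ is a decreasing function of $\mathbf T$. By Lemma A.1 and part (i) of Proposition 3.1, $R$ and $\varphi(\mathbf T)$ thus have nonpositive covariance under $\mathrm P^\circ$. Therefore
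$$
h_\varphi(t')=\frac{\int\varphi(\mathbf T)\,R\,d\mathrm P^\circ}{\int R\,d\mathrm P^\circ}\le\int\varphi(\mathbf T)\,d\mathrm P^\circ .
$$
The two displays prove the lemma. ∎

**Lemma A.3.** *Under the hypothesis of Lemma A.2, let $s<s'$ be admissible. Then $x_p$ is stochastically larger under $\mathrm P^f_{p,s'}$ than under $\mathrm P^f_{p,s}$.*

*Proof.* It suffices to prove the likelihood ratio inequality
$$
q(t,s')\,q(t',s)\le q(t,s)\,q(t',s')\qquad(t<t').
\tag{A.3}
$$
We may assume that the left side is positive, so that $t\in J_{s'}$ and $t'\in J_s$. Both endpoints of $J_s$ increase with $s$. Hence $t$ and $t'$ belong to $J_\sigma$ for every $\sigma\in[s,s']$.

For such $\sigma$, (A.1) and Lemma A.1 give
$$
\frac{q(t',\sigma)}{q(t,\sigma)}
=\frac{f(t')}{f(t)}\times\int R\,d\mathrm P^{f_t}_{p-1,\sigma-t'}\times\frac{Z^{f_t}_{p-1}(\sigma-t')}{Z^{f_t}_{p-1}(\sigma-t)} .
$$
The first factor does not depend on $\sigma$. The second is increasing in $\sigma$, by Lemma A.1 and part (ii) of Proposition 3.1, applied to $\mathbf B$ in dimension $p-1$.

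For the third factor, note that $w^{f_t}_{p-1}$ is log-concave on $\mathbb R^{p-1}$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $Z^{f_t}_{p-1}$ is log-concave. Since $t'>t$, the third factor is increasing in $\sigma$ as well. This proves (A.3). ∎

### A.2. Proof of Proposition 3.1

We first treat bounded $I$, by induction on $p$. For $p=1$ the laws are point masses, and both parts are immediate. Let $p\ge2$, and assume both parts in dimension $p-1$.

*Association.* Under $\mathrm P^f_{p,s}$, $T_p$ is constant. It thus suffices to consider bounded increasing functions $\varphi,\psi$ of $(T_1,\dots,T_{p-1})$. By (A.2),
$$
\operatorname{Cov}(\varphi,\psi)=\mathrm E\big[\operatorname{Cov}(\varphi,\psi\mid x_p)\big]+\operatorname{Cov}\big(h_\varphi(x_p),h_\psi(x_p)\big).
$$
The conditional covariance is nonnegative by the induction hypothesis, applied to the weight $f_t$ with $t=x_p$. By Lemma A.2, the last term is the covariance of two decreasing functions of one real variable. It is therefore nonnegative too. This proves (i).

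*Monotonicity of the lower sums.* Assume (F), and let $\chi$ be bounded and increasing. On the open convex set $\Omega:=\{(t,s):t\in J_s\}$, define
$$
H(t,s):=\int\chi\big(t,\ t+B_1(\mathbf y),\dots,t+B_{p-1}(\mathbf y)\big)\,d\mathrm P^{f_t}_{p-1,s-t}(\mathbf y).
$$
By (A.2), this is the conditional expectation of $\chi(\mathbf B(\mathbf x))$ given $x_p=t$, under $\mathrm P^f_{p,s}$.

For fixed $t$, $H$ is increasing in $s$, by the induction hypothesis for $\mathbf B$. For fixed $s$,
$$
\chi(\mathbf B(\mathbf x))=\chi\big(s-T_{p-1}(\mathbf y),\dots,s-T_1(\mathbf y),\ s\big)
$$
is a decreasing function of $\mathbf T(\mathbf y)$. Lemma A.2 then shows that $H$ is increasing in $t$.

Since $\Omega$ is open and convex, two points $(t,s)\le(t',s')$ of $\Omega$ can be joined inside $\Omega$ by finitely many increasing horizontal and vertical steps. Hence $H(t,s)\le H(t',s')$.

Now let $s<s'$. By Lemma A.3, there are random variables $\tau\le\tau'$ distributed as $x_p$ under $\mathrm P^f_{p,s}$ and $\mathrm P^f_{p,s'}$, respectively. Thus
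$$
\int\chi(\mathbf B)\,d\mathrm P^f_{p,s}=\mathrm E H(\tau,s)\le\mathrm E H(\tau',s')=\int\chi(\mathbf B)\,d\mathrm P^f_{p,s'} .
$$

*Monotonicity of the upper sums.* The reflection $\mathbf x\mapsto\check{\mathbf x}:=(-x_p,\dots,-x_1)$ maps $\mathrm P^f_{p,s}$ to $\mathrm P^{\check f}_{p,-s}$, where $\check f(x):=f(-x)$ also satisfies (F). Moreover, $\mathbf T(\mathbf x)=-\mathbf B(\check{\mathbf x})$. The statement for $\mathbf T$ therefore follows from the statement for $\mathbf B$, applied to $\check f$. This completes the induction.

*Unbounded support.* The weight $f1_{(-N,N)}$ inherits (F) or (F′) from $f$. For admissible $s$ and large $N$, its law is $\mathrm P^f_{p,s}$ conditioned on $\max_i|x_i|<N$. This converges to $\mathrm P^f_{p,s}$ in total variation as $N\to\infty$. All the asserted inequalities involve bounded functions, so they pass to the limit. ∎

### A.3. Remaining proofs

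*Proof of Proposition 3.2.* Let $V$ be bounded and Schur-convex. If $L$ is Schur-convex, Proposition 3.1(i) gives
$$
\int V\min(L,N)\,d\mathrm P\ \ge\ \int V\,d\mathrm P\int\min(L,N)\,d\mathrm P .
$$
Letting $N\to\infty$ proves (i). The inequality is reversed when $L$ is Schur-concave, which gives (ii). Finally, $\prod_i\rho(x_i)$ is symmetric and log-concave when $\rho$ is log-concave, and is therefore Schur-concave. ∎

*Proof of Proposition 4.1.* In (4.1), $a\ge0$ except when $\beta=1$ and $m=p$, in which case $a=-1/2$. Assumption (F′) therefore holds, by (2.1). The value $s=1$ is admissible because $a>-1$. Proposition 3.1(i) gives association.

The indicator of $\{V_l\le c_l\}$ is a decreasing function of $\mathbf T$, and so is any product of such indicators. Inequality (4.2) follows by induction on $N$. ∎

*Proof of Proposition 4.2.* First let $p\le m$. By (4.1), the density of $\boldsymbol\pi^{(p,m+1)}$ with respect to the law of $\boldsymbol\pi^{(p,m)}$ is proportional to $\prod_i x_i^{\beta/2}$. Proposition 3.2(ii) gives
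$$
\boldsymbol\pi^{(p,m+1)}\prec_{\rm st}\boldsymbol\pi^{(p,m)}\qquad(p\le m).
\tag{A.4}
$$

To prove (ii), let $p<m$ and $a:=\beta(m-p)/2-1$. The weight of $\boldsymbol\pi^{(p+1,m)}$ is $x^a$. The weight of $\boldsymbol\pi^{(p,m+1)}$ is $g(x):=x^{a+\beta}$, which is log-concave.

Given that the smallest coordinate of $\boldsymbol\pi^{(p+1,m)}$ equals $t$, the other $p$ coordinates have sum $1-t$ and weight
$$
x^a(x-t)_+^\beta=g(x)\,(1-t/x)_+^\beta .
$$
The last factor is log-concave on $(0,\infty)$. By Proposition 3.2(ii), the conditional law of these $p$ coordinates is $\prec_{\rm st}\mathrm P^g_{p,1-t}$.

By homogeneity, $\mathrm P^g_{p,1-t}$ is the law of $(1-t)\boldsymbol\pi^{(p,m+1)}$. Hence, for every $t$ and every bounded increasing $\varphi$ on $\mathbb R^p$,
$$
\mathrm E\big[\varphi\big((T_1,\dots,T_p)(\boldsymbol\pi^{(p+1,m)})\big)\,\big|\,\pi_{p+1}=t\big]
\le\mathrm E\,\varphi\big(\mathbf T(\boldsymbol\pi^{(p,m+1)})\big).
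$$
Integrating over $t$ proves (ii).

For (i), note that $\boldsymbol\pi^{(p,m)}$ and $\boldsymbol\pi^{(m,p)}$ have the same law. Increasing the larger index, or either index when they are equal, is covered by (A.4). Increasing the strictly smaller index is covered by (ii) followed by (A.4). ∎

*Proof of Proposition 5.1.* The signs $\mathbf U_i$ are i.i.d. uniform on the sphere and independent of the ranks. The law of $\mathbf S_n$ is therefore unchanged when $R_i$ is replaced by $i$.

For a symmetric matrix $\mathbf A$ with zero trace, $\mathbf U_1'\mathbf A\mathbf U_1$ is bounded, with mean zero and variance $2\operatorname{tr}\mathbf A^2/\{p(p+2)\}$. The condition on the scores and Lindeberg's theorem show that $\operatorname{tr}(\mathbf A\mathbf S_n)$ converges in law to $\mathcal N(0,\operatorname{tr}\mathbf A^2)$.

By the Cramér–Wold device, $\mathbf S_n$ converges in law to the standard Gaussian vector of the space of symmetric matrices with zero trace. This limit is a Gaussian orthogonal ensemble conditioned on zero trace, and its ordered eigenvalues have law $\mathrm P^f_{p,0}$.

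The continuous mapping theorem gives convergence of $\boldsymbol\xi_n$ and of the probabilities in the statement. The inequality for the limit follows from Proposition 3.1(i), exactly as for (4.2). ∎
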